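\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm-intro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\renewcommand{\P}{\mathbb P}
\newcommand{\PGL}{\mathrm{PGL}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\intv}[2]{[\![#1,#2]\!]}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}
\title[Real structures on a single rational surface]{Real structures on a single rational surface\\ and birational moduli of real surfaces}
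\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n$, we construct a smooth complex projective rational surface $X$ whose real forms are dense among the birational classes of all geometrically rational real surfaces with at most $n$ real components. In particular, a rational surface can have infinitely many real forms which are pairwise non-birational over $\R$. We also determine exactly which sets of birational classes of real conic bundles can occur among the real forms of one rational surface.
\end{abstract}

\maketitle

\section*{Introduction}

Consider the real surfaces $u^2+v^2=(x-x_1)(x-x_2)(x-x_3)(x-x_4)$, where the $x_j$ are distinct real numbers. They are all rational over $\C$, but over $\R$ their birational classes remember the cross-ratio of the $x_j$. One would therefore expect a given complex surface to be the complexification of a model of only finitely many of these classes. We shall see that a single complex surface serves for all rational values of the $x_j$ at once.

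In what follows, surfaces are smooth and projective, and an affine equation stands for any smooth projective model of it. A \emph{real structure} on a complex surface $X$ is an antiholomorphic involution $\sigma$. The corresponding \emph{real form} is the real surface $X/\langle\sigma\rangle$, whose complexification is $X$. Birational maps between real surfaces are always defined over $\R$.

Kharlamov \cite{Kha} asked whether a surface has only finitely many real forms. Benzerga \cite{Ben} proved this for rational surfaces without automorphisms of positive entropy, hence for blow-ups of $\P^2$ at no more than nine points. In general the answer is negative. The first variety with infinitely many real forms is due to Lesieutre \cite{Les1}, and the first surface to Dinh and Oguiso \cite{DO}. For rational surfaces, Bot \cite{Bot} showed that the number of real forms is unbounded, and Dinh, Oguiso and Yu \cite{DOY} that it can be infinite; see also \cite{DGLOWY,DOYZ}.

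The infinitely many real structures of \cite{DOY} are lifts, to a one-point blow-up, of real structures which are all conjugate before blowing up. So they all define the same real function field. To our knowledge, the following question has remained open, even for projective varieties of arbitrary dimension.

\medskip
\textbf{Problem.} \textit{Do the real forms of a rational surface fall into finitely many birational classes? If not, which classes can occur together?}
\medskip

Let us recall what the classes are. By Comessatti's classification (\cite{Com}, see \cite[Cor.~3.4 and Th.~4.6]{Kol}), a geometrically rational real surface is birational to a member of one of the following families.
\begin{itemize}
\item The conic bundles
\[
V_\pm(x_1,\dots,x_{2s}):\quad u^2+v^2=\pm\prod_{j=1}^{2s}(x-x_j),
\]
where $s\geq0$ and the $x_j$ are distinct real numbers. For $s\geq1$, the real locus has $s$ connected components.
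\item The del Pezzo surfaces of degree $2$ or $1$ and real Picard number $1$, whose real loci have $4$ or $5$ components. For $m=7,8$, let $U_m\subset\P^2(\R)^m$ be the open set of $m$-tuples in general position. The blow-up $S$ of $\P^2$ at $p\in U_m$ carries the usual conjugation $c$ and the Geiser or Bertini involution $\iota$, which commute. The surfaces in question are the real forms $S(p)$ defined by $\iota c$ (see \cite{Rus}).\footnote{If $\sigma$ has real Picard number $1$, then both $\sigma$ and $\iota$ act by $-1$ on $K_S^\perp$. So $\iota\sigma$ is a real structure for which all $(-1)$-curves are real.}
\end{itemize}
These families have genuine birational moduli. Two conic bundles with $s\geq2$ are birational if and only if the images of their real loci in $\P^1(\R)$ are equivalent under $\PGL_2(\R)$ \cite[\S6]{BM}, which gives $2s-3$ moduli. The surfaces $S(p)$ are not birational to conic bundles, and two of them are birational only if they are isomorphic \cite[Th.~3.5]{Kol}, which gives $6$ and $8$ moduli.

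Here is our main result.

\begin{thm-intro}\label{main}
Let $n\geq1$ and let $\K\subset\R$ be a finitely generated field, for instance $\Q$. There is a complex rational surface $X$ with the following properties.
\begin{enumerate}
\item For all $s\leq n$ and all distinct $x_1,\dots,x_{2s}\in\K$, both surfaces $V_\pm(x_1,\dots,x_{2s})$ are birational to real forms of $X$.
\item For $m=7$ and $m=8$, the set of $p\in U_m$ such that $S(p)$ is birational to a real form of $X$ is dense in $U_m$ for the Euclidean topology.
\end{enumerate}
Moreover, $\rho(X)\leq 2n+\mathrm{const}$, where the constant depends only on $\K$.
\end{thm-intro}

Thus, up to birational equivalence, \emph{every geometrically rational real surface with at most $n$ real components is a limit of real forms of $X$}. In particular, for each $s$ with $2\leq s\leq n$, the surface $X$ has infinitely many pairwise non-birational real forms with $s$ components. One cannot obtain every class, since a projective variety has only countably many real forms \cite{DGLOWY}. For conic bundles, we answer the Problem completely.

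\begin{thm-intro}\label{exact}
Let $\mathcal V$ be a set of conic bundles $V_\pm(x_1,\dots,x_{2s})$ with $s\geq2$. The following are equivalent.
\begin{enumerate}
\item There is a complex rational surface $X$ such that every member of $\mathcal V$ is birational to a real form of $X$.
\item The integer $s$ is bounded on $\mathcal V$, and one finitely generated field contains the cross-ratios of $x_1,\dots,x_{2s}$ for every member of $\mathcal V$.
\end{enumerate}
\end{thm-intro}

The proofs do not require computing an automorphism group. In section~\ref{family}, we define a family of surfaces $X(a;h)$ by blowing up two points on surfaces with a $\C^*$-action. In section~\ref{bertini}, we contract them in many ways to weak del Pezzo surfaces of degree $1$, and use the Bertini involutions to show that a large set of parameters $(a;h)$ gives one and the same complex surface. In section~\ref{proof-main}, we find the required real structures on suitable members of this set. Section~\ref{other} contains the finiteness statements which remain true, and the proof of Theorem~\ref{exact}.

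The idea of moving blown-up points along an invariant rational curve comes from \cite{Les1,DO,DOY}. Several Bertini involutions were used together by Coble, and more recently by Lesieutre \cite{Les2}. There they lift to automorphisms of the surface, whereas here they are used to identify different members of a family.

\section{The surfaces $X(a;h)$}\label{family}

We use coordinates $(t,w)$ on $\P^1\times\P^1$, and set $t_b=t-b$ for $b\in\C$ and $t_\infty=1/t$. We write $\intv{l}{r}$ for the set of integers from $l$ to $r$. A curve and its strict transforms have the same name. The following is a special case of the classical description of $\C^*$-surfaces \cite{OW}.

\begin{defn}
A \emph{diagram} is a family $\Sigma=(\Sigma_b)_{b\in\P^1}$, with $\Sigma_b=\{0\}$ for almost all $b$, in which $\Sigma_b$ is the union of a non-empty set $\intv{l_b}{r_b}$ and of some half-integers (possibly none) lying between $l_b$ and $r_b$.

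We denote by $W(\Sigma)\to\P^1$ the modification of the first projection of $\P^1\times\P^1$ which, over a neighbourhood of each $b$, is the toric surface with coordinates $(t_b,w)$ and with rays generated by $(0,-1)$, $(0,1)$ and the vectors $(1,\mu)$, $\mu\in\Sigma_b$. The corresponding curves are the sections $C_-=\{w=\infty\}$, $C_+=\{w=0\}$, and the fibre components $D(b,\mu)$.
\end{defn}

The surface $W(\Sigma)$ is smooth, projective and rational, and $t$ is a coordinate on both $C_+$ and $C_-$. The following facts can be read from the fans.
\begin{enumerate}
\item[(F1)] The fibre over $b$ is the chain of the $D(b,\mu)$, going from $C_-$ to $C_+$ as $\mu$ increases. Along $D(b,\mu)$, the function $t_b$ has order $e$ and $w$ has order $e\mu$, where $e\in\{1,2\}$ is the denominator of $\mu$. If $\mu\in\Z$, then $w/t_b^{\mu}$ restricts to a coordinate on $D(b,\mu)$, equal to $0$ and $\infty$ where $D(b,\mu)$ meets its two neighbours. Intersecting $\operatorname{div}(w)$ with the sections gives
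\[
C_-^2=\sum_b l_b,\qquad C_+^2=-\sum_b r_b .
\]
\item[(F2)] Blowing up the point of $C_+$ over $b$ adds $r_b+1$ to $\Sigma_b$, and blowing up the point of $C_-$ over $b$ adds $l_b-1$. We call this \emph{blowing up along $C_\pm$ over $b$}; it may be repeated. If $\mu\in\Z$ and $D(b,\mu)$ meets $D(b,\mu+1)$, blowing up their common point adds $\mu+\frac12$.
\item[(F3)] Let $\alpha\in\PGL_2(\C)$ and $g\in\C(t)^*$. The map $(t,w)\mapsto(\alpha(t),g(t)w^{\pm1})$ is an isomorphism $W(\Sigma)\to W(\Sigma')$, where $\Sigma'_{\alpha(b)}=\ord_bg\pm\Sigma_b$. It sends $D(b,\mu)$ to $D(\alpha(b),\ord_bg\pm\mu)$. Similarly, $(t,w)\mapsto(\bar t,\bar w)$ is an antiholomorphic isomorphism sending $D(b,\mu)$ to $D(\bar b,\mu)$.
\end{enumerate}

We call a non-empty finite set $B\subset\C\setminus\{0,1,-1\}$ \emph{admissible} if it is stable under $b\mapsto\bar b$ and $b\mapsto1/b$. Note that then $\prod_{b\in B}b=1$.

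\begin{defn}\label{defX}
Fix an admissible set $B$ and an integer $d\geq2|B|$. For $a=(a_1,\dots,a_{2d})\in(\C^*\setminus B)^{2d}$, repetitions being allowed, let $P_a(t)=\prod_j(t-a_j)$ and consider the diagram
\[
\Sigma_b=\begin{cases}
\intv{-2}{2}&\text{if }b=0,\\
\intv{-d-2}{-d+2}&\text{if }b=\infty,\\
\intv{-2}{2}\cup\{-\frac12,\frac12\}&\text{if }b\in B,\\
\intv{0}{\ord_bP_a}&\text{otherwise.}
\end{cases}
\]
Let $Y(a)$ be the blow-up of $W(\Sigma)$ at the point $q_\infty\in D(\infty,-d)$ where $w/t^d=1$. For $h\in\C^*$, let $X(a;h)$ be the blow-up of $Y(a)$ at the point $q_0\in D(0,0)$ where $w=h$.
\end{defn}

The surface $X(a;h)$ does not depend on the order of the $a_j$, and
\begin{equation}\label{rho}
\rho(X(a;h))=2d+6|B|+12 .
\end{equation}
The two special fibres play symmetric roles. Indeed, write $a^{-1}=(a_1^{-1},\dots,a_{2d}^{-1})$. By (F3), the map $(t,w)\mapsto(1/t,\,w/(ht^d))$, which exchanges the roles of $q_0$ and $q_\infty$, gives
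\begin{equation}\label{inv}
X(a;h)\simeq X(a^{-1};h^{-1}).
\end{equation}

\section{Isomorphisms given by Bertini involutions}\label{bertini}

We use the following classical facts (\cite{Dem}, \cite[Th.~8.3.2 and \S8.8]{Dol}). Let $Z$ be a weak del Pezzo surface of degree $1$, that is, $-K_Z$ is nef and $K_Z^2=1$. Then $|-K_Z|$ is a pencil without fixed component. The system $|-2K_Z|$ defines a morphism of degree $2$ onto a quadric cone in $\P^3$, and the planes through the vertex pull back to sums of two members of $|-K_Z|$. The covering involution is an automorphism of $Z$, the \emph{Bertini involution}.

\begin{lem}\label{lembertini}
Let $b_1\neq b_2$ be complex numbers and let $\alpha(t)=b_1+b_2-t$. Let $\Sigma$ be a diagram such that $\Sigma_{b_1}=\Sigma_{b_2}=\{0,\frac12,1\}$, the other $\Sigma_b$ contain only integers, $\Sigma_\infty$ has one element, and
\[
\sum_b l_b=-2,\qquad \sum_b r_b=2 .
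\]
Let $F$ be the fibre over $\infty$, and let $Z$ be the blow-up of $W(\Sigma)$ at a point of $F\setminus(C_+\cup C_-)$.

Then $Z$ has an automorphism $\beta$ which fixes $F$ pointwise, preserves each of $C_+$ and $C_-$ and acts on it by $\alpha$, and exchanges $D(b_1,\mu)$ and $D(b_2,\mu)$ for $\mu=0,1$.
\end{lem}

\begin{proof}
On $W(\Sigma)$, the form $\omega=dt\wedge dw/w$ has simple poles along $C_\pm$, a double pole along $F$, simple zeros along the two curves $D(b_j,\frac12)$, and no other zero or pole. Hence the divisor of $\omega^{\otimes2}/((t-b_1)(t-b_2))$ is $-G$, where
\[
G=2C_++2C_-+2F+D(b_1,0)+D(b_1,1)+D(b_2,0)+D(b_2,1).
\]
The centre of the blow-up has multiplicity $2$ on $G$, so the same formula defines a member $G$ of $|-2K_Z|$. On $Z$ we have $F^2=-1$, and the six other components of $G$ are smooth rational curves of self-intersection $-2$. So $-K_Z$ has degree $1$ on $F$ and degree $0$ on the others. It follows that $-K_Z$ is nef and that $K_Z^2=-\frac12K_Z\cdot G=1$. Let $\beta$ be the Bertini involution.

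The divisor $G$ is the pull-back of a plane section of the cone, so it is $\beta$-invariant. Suppose that $G=G_1+G_2$ with $G_j\in|-K_Z|$. Both $G_j$ have anticanonical degree $1$, so both contain $F$. As the pencil has no fixed component, $G_1=G_2$. This is impossible, since $G$ has components of multiplicity $1$. Thus the plane section is a smooth conic. Now $F$ is not contracted and has multiplicity $2$ in the pull-back of this conic. So $F$ is a ramification curve, and $\beta$ fixes it pointwise.

The only component of $G$ other than $F$ through the point $F\cap C_+$ is $C_+$, so $\beta(C_+)=C_+$. The fixed locus of a non-trivial involution is smooth, so $\beta$ is not the identity on $C_+$. It fixes the point $t=\infty$ of $C_+$ and preserves the pair $\{b_1,b_2\}$, where $C_+$ meets the remaining components $D(b_1,1)$ and $D(b_2,1)$ of $G$. Hence it acts on $C_+$ by $\alpha$ and exchanges these two components. The same argument applies to $C_-$.
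\end{proof}

The next proposition is the key step. It moves two of the $a_j$ while leaving the others, and the set $B$, in place.

\begin{prop}\label{move}
Let $b_1\neq b_2$ belong to $B$ and let $\alpha(t)=b_1+b_2-t$. Suppose that $a$ and
\[
a'=(\alpha(a_1),\alpha(a_2),a_3,\dots,a_{2d})
\]
both lie in $(\C^*\setminus B)^{2d}$. Then, for every $h\in\C^*$,
\begin{equation}\label{twoiso}
X(a;h)\simeq X(a';h)\qquad\text{and}\qquad X(a;hP_a(0))\simeq X(a';hP_{a'}(0)).
\end{equation}
\end{prop}

\begin{proof}
Fix $\eps=\pm1$, and write $C_\eps$ for $C_\pm$. The two signs will give the two isomorphisms.

\smallskip\noindent\textbf{Step 1: a contraction.}
Put $k=d-2+2\eps(|B|-1)$. Since $d\geq2|B|$, we have $0\leq k\leq2d-2$. Let $Q=\prod_{j=3}^{k+2}(t-a_j)$, and let $\Theta$ be the diagram
\[
\Theta_b=\begin{cases}
\{0,\frac12,1\}&\text{if }b=b_1,b_2,\\
\{-d\}&\text{if }b=\infty,\\
\{-2\eps\}&\text{if }b=0\text{ or }b\in B\setminus\{b_1,b_2\},\\
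\ord_bQ+\intv{0}{\ord_b((t-a_1)(t-a_2))}&\text{otherwise.}
\end{cases}
\]
The minima of the $\Theta_b$ add up to $-d-2\eps(|B|-1)+k=-2$, so their maxima add up to $2$. Hence Lemma~\ref{lembertini} applies to the blow-up $Z$ of $W(\Theta)$ at $q_\infty\in F=D(\infty,-d)$. By (F2), one obtains $Y(a)$ from $Z$ by blowing up:
\begin{enumerate}
\item[(i)] along $C_-$ over $a_3,\dots,a_{k+2}$, and along $C_+$ over $a_{k+3},\dots,a_{2d}$;
\item[(ii)] twice along each section over $\infty$;
\item[(iii)] four times along $C_\eps$ over $0$;
\item[(iv)] for each $b\in B\setminus\{b_1,b_2\}$, four times along $C_\eps$ over $b$, and then the two points where the second exceptional curve meets the first and the third;
\item[(v)] for $j=1,2$, once along $C_+$ and twice along $C_-$ over $b_j$, and then the point $D(b_j,0)\cap D(b_j,-1)$.
\end{enumerate}
Define $\Theta'$ and $Z'$ in the same way from $a'$. Since $a_1$ and $a_2$ do not occur in the list (i)--(v), the same list produces $Y(a')$ from $Z'$.

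\smallskip\noindent\textbf{Step 2: an isomorphism $Y(a)\to Y(a')$.}
For each $b$, the set $\Theta'_{\alpha(b)}$ is the translate of $\Theta_b$ by an integer. These integers add up to $0$, because the minima add up to $-2$ in both diagrams. So they are the orders of a rational function $g(t)$. We have $\ord_\infty g=0$, and we normalize $g(\infty)=(-1)^d$. By (F3), the map $(t,w)\mapsto(\alpha(t),g(t)w)$ is an isomorphism $W(\Theta)\to W(\Theta')$. It preserves the coordinate $w/t^d$ of $F$, so it lifts to an isomorphism $R\colon Z\to Z'$.

Let $\Phi=R\circ\beta\colon Z\to Z'$, with $\beta$ as in Lemma~\ref{lembertini}. It maps each of $C_+$, $C_-$, $F$, $D(b_1,0)$, $D(b_2,0)$ to the curve with the same name. It preserves the coordinate $t$ on $C_\pm$ and the coordinate $w/t^d$ on $F$. Therefore it matches the successive centres in (i)--(v), and lifts to an isomorphism
\[
\Phi\colon Y(a)\longrightarrow Y(a')
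\]
which maps each exceptional curve of (i)--(v) to the curve with the same name. Note that $\Phi$ need not preserve the fibration $t$.

\smallskip\noindent\textbf{Step 3: the action on $D(0,0)$.}
On $Y(a)$, put $z=w$ if $\eps=-1$, and $z=w/P_a(t)$ if $\eps=1$. Define $z'$ on $Y(a')$ in the same way. Consider the connected curve
\[
\Gamma=D(\infty,-d+\eps)\cup D(\infty,-d+2\eps)\cup C_\eps\cup D(0,2\eps)\cup D(0,\eps)\cup D(0,0).
\]
If $b\notin B\cup\{0,\infty\}$, then $z$ has order $0$ along the component over $b$ which meets $C_\eps$. Hence every zero or pole of $t$ or $z$ which meets $\Gamma$ is a component of $\Gamma$, or one of
\[
F,\qquad D(0,-\eps),\qquad D(b,2\eps)\quad(b\in B).
\]
The same holds for $t$ and $z'$ on $Y(a')$, with the same orders. By Step 2, $\Phi$ respects the names of all these curves. So the functions
\[
\psi=\frac{t\circ\Phi}{t}\qquad\text{and}\qquad\phi=\frac{z'\circ\Phi}{z}
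\]
have no zero or pole meeting $\Gamma$. They are therefore regular near $\Gamma$, and constant on $\Gamma$.

Restricting to $C_\eps$, we find $\psi|_\Gamma=1$. The functions $zt^{\eps d}$ and $z't^{\eps d}$ both restrict on $F$ to the coordinate $w/t^d$, which $\Phi$ preserves. So $\phi\psi^{\eps d}$ restricts to $1$ on $F$. Since $F$ meets $\Gamma$, we get $\phi|_\Gamma=1$.

In particular $z'\circ\Phi=z$ on $D(0,0)$. Thus $\Phi$ preserves the coordinate $w$ of $D(0,0)$ if $\eps=-1$, and multiplies it by $P_{a'}(0)/P_a(0)$ if $\eps=1$. Blowing up a point of this curve and its image gives \eqref{twoiso}.
\end{proof}

We now compose these isomorphisms.

\begin{defn}
Let $\Lambda\subset\C$ be a finite set. Two numbers $z,z'\in\C^*$ are \emph{adjacent} if $z-z'$ or $1/z-1/z'$ lies in $\Lambda\cup-\Lambda$. We denote by $\Omega_\Lambda\subset\C^*$ the connected component of $1$ in the resulting graph, and by $\langle\Omega_\Lambda\rangle$ the subgroup of $\C^*$ that it generates.
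\end{defn}

The set $\Omega_\Lambda$ is stable under $z\mapsto1/z$.

\begin{thm}\label{constant}
For every finite set $\Lambda\subset\C$, there is an admissible set $B$, disjoint from $\Omega_\Lambda$, such that for each $d\geq2|B|$ the surfaces
\[
X(a;h),\qquad a\in\Omega_\Lambda^{2d},\quad h\in\langle\Omega_\Lambda\rangle,
\]
are all isomorphic.
\end{thm}

\begin{proof}
We may assume $\Lambda=-\Lambda$. The countable field $L=\Q(\Lambda\cup\bar\Lambda)$ contains $\Omega=\Omega_\Lambda$. Choose real numbers $\theta,\eta$ such that $1,\theta,\eta$ are linearly independent over $L$, and a real number $b_0$ outside $L'=L(\theta,\eta)$. Put
\[
T=\{\theta,\ \theta+\eta\}\cup\{\theta+\tfrac{\lambda}{2}-\eta\mid\lambda\in\Lambda\}.
\]
Let $B$ be the smallest set stable under conjugation and inversion which contains $b_0$ and all the $\tau-b_0$, $\tau\in T$. It is finite and disjoint from $L'$, hence admissible. For $\tau\in T$, the map $\alpha_\tau(t)=\tau-t$ exchanges the distinct points $b_0$ and $\tau-b_0$ of $B$.

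For $a,a'\in(L'\setminus\{0\})^{2d}$, write $a\sim a'$ if \eqref{twoiso} holds for all $h$. This is an equivalence relation, and $a\sim a'$ implies $a^{-1}\sim a'^{-1}$ by \eqref{inv}. By Proposition~\ref{move}, applying some $\alpha_\tau$ to any two entries of $a$ does not change its class, provided that the new entries are non-zero.

Let $a\in\Omega^{2d}$ and $\lambda\in\Lambda$, with $a_1+\lambda\neq0$. For $\nu\in\{\eta,\frac\lambda2-\eta\}$, consider the following four moves: apply $\alpha_\theta$ to entries $1$ and $2$, then $\alpha_{\theta+\nu}$ to entries $1$ and $3$, and then repeat both. Entries $2$ and $3$ return to their initial values, while the first entry goes through
\[
z,\qquad\theta-z,\qquad z+\nu,\qquad\theta-z-\nu,\qquad z+2\nu .
\]
Do this first with $\nu=\eta$ and then with $\nu=\frac\lambda2-\eta$. Every value which appears, apart from $a_1,a_2,a_3$ and $a_1+\lambda$, is an $L$-linear combination of $1,\theta,\eta$ in which $\theta$ or $\eta$ has a non-zero coefficient. So all the moves are allowed, and
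\[
a\sim(a_1+\lambda,a_2,\dots,a_{2d}).
\]

Using inversion and permutations, we can therefore replace any entry of $a$ by an adjacent number. Hence $a\sim\mathbf 1=(1,\dots,1)$ for all $a\in\Omega^{2d}$, and in particular $X(a;h)\simeq X(\mathbf1;h)$. Finally, let $z\in\Omega$ and $a=(z,1,\dots,1)$, so that $P_a(0)=z$. The two isomorphisms \eqref{twoiso} give
\[
X(\mathbf1;h)\simeq X(a;hz)\simeq X(\mathbf1;hz)
\]
for all $h$. Thus $X(\mathbf1;h)\simeq X(\mathbf1;1)$ whenever $h\in\langle\Omega\rangle$.
\end{proof}

\section{Proof of the Main Theorem}\label{proof-main}

\subsection{Choice of the surface}
Let $n$ and $\K$ be as in Theorem~\ref{main}. We will use the change of coordinate
\begin{equation}\label{cayley}
y=x+\frac i2,\qquad t=-\frac1y-i=-i\,\frac{x-i/2}{x+i/2}.
\end{equation}
It transforms $x\mapsto\bar x$ into $t\mapsto1/\bar t$. In particular, $|t|=1$ when $x$ is real.

\begin{lem}\label{lambda}
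There are a subring $A\subset\K$ with fraction field $\K$, and a finite set $\Lambda\subset\C$, such that $\Omega_\Lambda$ contains $\Q^*$ and, for every $x\in A$, the two numbers $y$ and $t$ given by \eqref{cayley}.
\end{lem}

\begin{proof}
Write $\K=\Q(\lambda_1,\dots,\lambda_k)$ with $\lambda_j>0$, and let $A=\Z[\lambda_1,\dots,\lambda_k]$. Elementary matrices generate $\mathrm{SL}_2(\R)$. So there is a finite set $\Lambda_0\subset\R$, containing $1$ and $2$, such that the group $H$ generated by
\[
z\mapsto z+\lambda,\qquad z\mapsto\frac z{1+\lambda z}\qquad(\lambda\in\Lambda_0)
\]
contains $z\mapsto-1/z$ and all the maps $z\mapsto\lambda_jz$. Conjugating $z\mapsto z+1$, we see that $H$ contains the translations by $A$. Put $\Lambda=\Lambda_0\cup\{i/2,i\}$.

The path $1,\ 1+i/2,\ i/2$ shows that $i/2\in\Omega_\Lambda$. The orbit $H\cdot(i/2)$ lies in the upper half-plane, so it avoids $0$ and $\infty$ and is contained in $\Omega_\Lambda$. For $x\in A$, this orbit contains $y$ and $-1/y$, and the latter is adjacent to $t\neq0$.

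Finally, let $z=p/q\in\Q^*$ be in lowest terms. If $z\neq\pm1$, adding $\pm1$ to $z$ or to $1/z$ gives an adjacent non-zero rational number with smaller $|p|+|q|$. Since $-1$ is adjacent to $1$, we get $\Q^*\subset\Omega_\Lambda$.
\end{proof}

Fix such $A$ and $\Lambda$, write $\Omega=\Omega_\Lambda$, and let $B$ be given by Theorem~\ref{constant}. Let $d$ be the smallest \emph{odd} integer with
\[
d\geq\max(n,\,2|B|+5),
\]
and let $X$ be the surface isomorphic to all the $X(a;h)$ of Theorem~\ref{constant}. Since $B$ depends only on $\K$, the bound on $\rho(X)$ follows from \eqref{rho}. The two assertions of Theorem~\ref{main} are Propositions~\ref{conic} and~\ref{delpezzo} below.

\subsection{Conic bundles}
The real structures used here exchange the two sections, as do those of the exceptional conic bundles of \cite[\S4]{BM}.

\begin{prop}\label{conic}
If $s\leq n$ and $x_1,\dots,x_{2s}\in\K$ are distinct, then both surfaces $V_\pm(x_1,\dots,x_{2s})$ are birational to real forms of $X$.
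\end{prop}

\begin{proof}
Fix the sign. Multiplying the right-hand side of the equation by a non-zero square of $\R(x)$ does not change the birational class. So, after rescaling $x$, we may assume that all $x_j$ lie in $A$, and we may add roots $x_{2s+1}=\dots=x_{2d}=0$.

Let $y_j$ and $a_j$ be the values of $y$ and $t$ at $x=x_j$, and put
\[
h=\pm\frac{i^d}{y_1\cdots y_{2d}} .
\]
By Lemma~\ref{lambda}, we have $a\in\Omega^{2d}$, and $h\in\langle\Omega\rangle$ since $i=2\cdot(i/2)$. Thus $X\simeq X(a;h)$. From $a_j=-i\bar y_j/y_j$ we get
\begin{equation}\label{phase}
P_a(0)=h/\bar h .
\end{equation}
Since $t-a_j=(x-x_j)/(yy_j)$ and $ty^2=-i(x^2+\frac14)$, we also get
\begin{equation}\label{f}
f:=\frac{\bar h\,P_a(t)}{t^d}=\pm\frac{\prod_j(x-x_j)}{(x^2+\frac14)^d\,\prod_j|y_j|^2}\ \in\R(x).
\end{equation}
Hence
\[
\sigma(t,w)=\Bigl(1/\bar t,\ \overline{f/w}\Bigr)
\]
is an antiholomorphic birational involution.

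By (F3), $\sigma$ sends $D(b,\mu)$ to $D(1/\bar b,\ord_bf-\mu)$. Now $f$ has order $-d$ at $t=0$ and at $t=\infty$, and order $\ord_bP_a$ at any other point $b$. Moreover, $b\mapsto1/\bar b$ fixes each $a_j$ and preserves $B$. So $\sigma$ preserves the diagram $\Sigma$ of Definition~\ref{defX}, and is a real structure on $W(\Sigma)$. It maps $D(0,0)$ to $D(\infty,-d)$, and
\[
(w/t^d)\circ\sigma=h\cdot\overline{P_a(t)/w}
\]
takes the value $1$ at $q_0$, by \eqref{phase}. Thus $\sigma$ exchanges $q_0$ and $q_\infty$, and lifts to a real structure on $X(a;h)$.

The function field of the corresponding real form is the fixed field of the antilinear involution of $\C(x,w)$ given by $x\mapsto x$ and $w\mapsto f/w$. Write $wy^d\prod_j|y_j|=u+iv$ with $u,v$ in this field. Then the field is $\R(x,u,v)$, and \eqref{f} gives $u^2+v^2=\pm\prod_j(x-x_j)$.
\end{proof}

\subsection{Del Pezzo surfaces}
Let $m\in\{7,8\}$. For $p\in U_m$, we keep the notation $S$, $c$, $\iota$ of the Introduction. In the next lemma, ``real'' refers to $c$. The Euler characteristic count in its proof is the one used for real rational cubics in \cite{DK}.

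\begin{lem}\label{cubic}
For $p$ in a dense subset of $U_m$, there are real homogeneous coordinates on $\P^2$ and numbers $\ell,a_1,\dots,a_m\in\Q^*$ such that:
\begin{enumerate}
\item $p_j$ is the point of parameter $t=a_j$ on the nodal cubic $t\mapsto(t:t^2:t^3-\ell)$;
\item $\iota$ preserves the strict transform $N\subset S$ of this cubic, and acts on its normalization by $t\mapsto1/t$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $p\in U_m$. We first choose a real point $o\in S$ fixed by $\iota$. If $m=8$, take the base point of $|-K_S|$. If $m=7$, the ramification curve of the anticanonical double cover $S\to\P^2$ has real points. Indeed, otherwise $S(\R)$ would be an unramified double cover of $\P^2(\R)$, whereas $\chi(S(\R))=-6$. This curve is smooth of genus $3$, so we can choose on it a real point $o$ which lies on no $(-1)$-curve.

The members of $|-K_S|$ through $o$ form a pencil of irreducible curves. Resolving its $9-m$ base points, which are real, we get an elliptic surface whose real locus has Euler characteristic $1-9=-8$. This number is the sum of the Euler characteristics of the real loci of the singular real fibres. If $m=8$, all fibres are irreducible. If $m=7$, exactly one is reducible: it comes from the member singular at $o$, consists of two real smooth rational curves meeting in at most two points, and contributes at least $-2$. An irreducible singular fibre contributes $0$ if it has a cusp, $1$ if it has a node with non-real branches, and $-1$ if it has a node with real branches. So the pencil has a real member $N$ which is smooth at $o$ and has a node with real branches.

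The image of $N$ in $\P^2$ is a cubic, smooth at the $p_j$. In suitable real coordinates it is $\xi_0\xi_1\xi_2=\xi_1^3-\xi_0^3$, with parametrization $\tau\mapsto(\tau:\tau^2:\tau^3-1)$. Let $\tau_j\in\R^*$ be the parameter of $p_j$. The class of a divisor supported on the smooth locus of $N$ is determined by its degree and the product of its parameters, and this product is $1$ for a line section. Put $e=1$ if $m=7$ and $e=2$ if $m=8$. The involution $\iota$ preserves $N$, and its orbits on $N$ are cut out by $|-eK_S|$. Hence it acts by
\[
\tau\longmapsto(\tau_1\cdots\tau_m)^{-e}/\tau .
\]
As $o$ is a real fixed point in the smooth locus of $N$, we have $(\tau_1\cdots\tau_m)^{-e}>0$.

Now move the $\tau_j$ slightly, so that each $|\tau_j|$ becomes the square of a rational number. We stay in $U_m$, the formula for $\iota$ remains valid, and $(\tau_1\cdots\tau_m)^{-e}=\kappa^2$ for some $\kappa\in\Q^*$. It suffices to put $t=\tau/\kappa$ and $\ell=\kappa^{-3}$, and to rescale the homogeneous coordinates.
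\end{proof}

\begin{prop}\label{delpezzo}
If $p$ is as in Lemma~\ref{cubic}, then some blow-up of $S(p)$ is a real form of $X$.
\end{prop}

\begin{proof}
We construct a blow-up of $S$ to which both $c$ and $\iota$ lift, and which is isomorphic to $X$. In the coordinates $(\xi_0:\xi_1:\xi_2)$ of the lemma, $S$ and $\iota$ are defined over $\Q$.

\smallskip\noindent\textbf{Step 1: the lines through the node.}
Let $S_1$ be obtained from $S$ by blowing up the node of $N$, and then the two points where the exceptional curve meets $N$. Put
\[
t=\xi_1/\xi_0,\qquad z=\xi_2/\xi_0,\qquad w=t^3-\ell-tz .
\]
We claim that $S_1$ is the blow-up of $W(\Theta)$ at the point $w=-\ell$ of $D(0,0)$ and at the point $w/t^3=1$ of $D(\infty,-3)$, where
\[
\Theta_\infty=\{-3\},\qquad\Theta_{a_j}=\{0,1\}\quad(1\leq j\leq m),\qquad\Theta_b=\{0\}\text{ otherwise}.
\]

To see this, postpone the blow-ups of the $p_j$. After blowing up the node $(0:0:1)$, the function $t$ defines a $\P^1$-bundle. The next two centres are the origins of the charts $(t,1/z)$ and $(1/t,t/z)$. Blow them up and contract the two fibres through them. We obtain a $\P^1$-bundle with fibre coordinate $tz$ for $t\neq\infty$ and $z/t^2$ for $t\neq0$, or equivalently $w$ and $w/t^3$. The contracted fibres become the point $tz=0$ over $t=0$ and the point $z/t^2=0$ over $t=\infty$, which are the two points of the claim. The cubic is $\{w=0\}$, so blowing up $p_j$ means blowing up along $C_+$ over $a_j$. This proves the claim.

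Here $C_+=N$, the section $C_-$ is the exceptional curve of the node, and $D(0,0)$, $D(\infty,-3)$ are the other two exceptional curves of $S_1\to S$. Both $c$ and $\iota$ lift to $S_1$ and preserve each section. The involution $\iota$ acts on $C_+$ by $t\mapsto1/t$, so it exchanges $D(0,0)$ and $D(\infty,-3)$. Being defined over $\Q$, it therefore acts on $C_-$ by $t\mapsto\delta/t$ for some $\delta\in\Q^*$.

\smallskip\noindent\textbf{Step 2: symmetric blow-ups.}
Put $k_-=d+2|B|-3$ and $k_+=d-2|B|+3$. By the choice of $d$, the integer $k_-$ is even, $k_+\geq8$, and $k_++k_-=2d$. Let $S_2$ be obtained from $S_1$ by blowing up:
\begin{itemize}
\item twice along each section over $0$, and twice along each section over $\infty$;
\item for each $b\in B$, four times along $C_+$ over $b$, and then the two points where the second exceptional curve meets the first and the third;
\item $k_+-m$ times along $C_+$ over $1$;
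\item $k_-/2$ times along $C_-$ over $1$, and $k_-/2$ more times along $C_-$ over $\delta$.
\end{itemize}
Since $B$ is admissible, this collection of centres is stable under $c$ and under $\iota$. So $\iota c$ lifts to a real structure on $S_2$, and the corresponding real form is a blow-up of $S(p)$.

\smallskip\noindent\textbf{Step 3: identification with $X$.}
Let
\[
Q_+=(t-1)^{k_+-m}\prod_{j=1}^m(t-a_j),\qquad Q_-=\bigl((t-1)(t-\delta)\bigr)^{k_-/2}.
\]
Their roots lie in $\Q^*\subset\Omega$, hence outside $B$. By (F2), $S_2$ is the blow-up, at the two points of Step 1, of the surface whose diagram is $\intv{-2}{2}$ over $0$, $\intv{-5}{-1}$ over $\infty$, $\intv04\cup\{\frac32,\frac52\}$ over the points of $B$, and $\intv{-\ord_bQ_-}{\ord_bQ_+}$ over any other point $b$.

Replace $w$ by $gw$, where $g=Q_-/\prod_{b\in B}(t-b)^2$. Note that $g/t^{d-3}$ takes the value $1$ at $\infty$, and that $g(0)=\delta^{k_-/2}$. By (F3), the diagram becomes that of Definition~\ref{defX} for the list $a'\in(\Q^*)^{2d}$ of the roots of $Q_+Q_-$. The two blown-up points become $q_\infty$ and $q_0$, with $h=-\ell\delta^{k_-/2}\in\Q^*$. Therefore $S_2\simeq X(a';h)\simeq X$.
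\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Some remaining finiteness results}\label{other}

\subsection{Fields of cross-ratios}
The next proposition shows that the hypothesis on $\K$ in Theorem~\ref{main} is necessary. It also shows that, for fixed $\K$, the Picard number obtained there is optimal up to an additive constant.

\begin{prop}\label{converse}
Let $X$ be a complex rational surface. There is a finitely generated field $\K\subset\R$ with the following property. If $s\geq2$ and $V_\pm(x_1,\dots,x_{2s})$ is birational to a real form of $X$, then $2s\leq\rho(X)-2$ and the cross-ratios of the $x_j$ lie in $\K$.
\end{prop}

\begin{proof}
Write $X$ as an iterated blow-up of $\P^2$ or of a Hirzebruch surface. Choose a finitely generated field $k\subset\C$ over which all the centres are defined. This gives a model of $X$ over $k$ to which every line bundle on $X$ descends. We take $\K=k\cap\R$, which is finitely generated because it is a subfield of $k$.

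Let $X_0$ be a real form of $X$ birational to $V_\pm(x_1,\dots,x_{2s})$. By the classification recalled in the Introduction (see \cite[\S\S3, 6]{BM}), a minimal real surface dominated by $X_0$ is a conic bundle, and its singular fibres lie over $x_1,\dots,x_{2s}$ for a suitable coordinate on the base. So there is a $\P^1$-fibration $\pi\colon X\to\P^1$ whose fibres over the $x_j$ are reducible. This gives $\rho(X)\geq2s+2$.

The morphism $\pi$ is given by a complete linear system. Hence, after a complex change of coordinate on the base, it is defined over $k$. A component of a reducible fibre has negative self-intersection, so it is the only member of its linear system and is defined over $k$. Its image is then a point of $\P^1(k)$. Thus the cross-ratios of the $x_j$ lie in $k\cap\R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{exact}]
The implication (1)$\Rightarrow$(2) is Proposition~\ref{converse}. Conversely, assume that $s\leq n$ on $\mathcal V$ and that all the cross-ratios lie in a finitely generated field $\K\subset\R$. Given a member of $\mathcal V$, send three of its points $x_j$ to $0,1,\infty$ by an element of $\PGL_2(\R)$. All the $x_j$ then lie in $\P^1(\K)$, and an element of $\PGL_2(\Q)$ moves them into $\K$. So this member is birational to one of the surfaces of Theorem~\ref{main}(1), and (1) follows.
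\end{proof}

\subsection{Other surfaces}
Among surfaces, the phenomenon of Theorem~\ref{main} occurs only for the rational ones. This is a direct consequence of known results.

\begin{prop}
The real forms of a non-rational complex surface fall into finitely many birational classes.
\end{prop}

\begin{proof}
By \cite{DGLOWY}, a non-rational surface with infinitely many real forms is a non-minimal surface birational to a K3 or an Enriques surface. Every real structure on it descends to its unique minimal model. By the same result, this minimal model has finitely many real forms.
\end{proof}

\begin{rmk}
Two questions are left open. First, for the del Pezzo surfaces $S(p)$ we prove density, but no exact criterion like Theorem~\ref{exact}. Second, we have not determined the smallest Picard number of a rational surface with infinitely many non-birational real forms. By \cite[Th.~1]{Ben}, it is at least $11$.
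\end{rmk}

\end{document}
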